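\documentclass[11pt,reqno]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\bf\large GEOMETRIC AND LOGISTIC APPROXIMATION FOR THE\\
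CROWDED SITES OF BRANCHING RANDOM WALK}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the law of the most crowded sites of a critical branching random walk
on $\Z^d$, $d\ge3$, conditioned to survive to generation $n$. \citet{LZ} proved that the
number of sites holding $j$ particles is asymptotically a non-explicit constant
$\kappa_j$ times the population size, and that the largest number $V_n$ of particles at a
site is of order $\log n$. We give a geometric approximation for these counts that is
uniform in $j$, and show that $V_n$ is asymptotically the integer part of a shifted
logistic variable. Our main result describes $\kappa_j$ for large $j$. For $d=3,4$ we prove
$\kappa_j\sim Aj^{a_d-1}z_*^{-j}$. The exponent $a_d\in(0,1)$ does not depend on the
offspring law, and is given by the unstable eigenvalue of a self-similar solution of
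$u_t=\Delta u+u^2$. For $d\ge7$ we prove $\kappa_j\asymp j^{-1}z_*^{-j}$. Hence
$V_n\log z_*=\log n-(1-a_d)\log\log n+O_{\Pp}(1)$ in these dimensions, with $a_d=0$
for $d\ge7$.
\end{abstract}

\noindent\textbf{Keywords:} Branching random walk; occupation statistics; extreme values;
logistic distribution; critical exponent; semilinear heat equation

\section{Introduction}

Critical branching random walk (BRW) is the simplest model of a dispersing population
in which births and deaths balance. Its scaling limit is super-Brownian motion, but that
limit does not record how the particles are shared among individual sites. The basic
results on this question are due to \citet{LZ}. For $d\ge3$ they extended the exponential
limit law of \citet{Yaglom} to the number of sites carrying a given number of particles.
They also found the order of magnitude of the largest such number, partly settling a
question of \citet{Revesz}. \citet{PRR} added a rate of convergence to the first result,
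and identified Laplace fluctuations around it for $d\ge7$. These limit laws concern sites
with a bounded number of particles. Here we treat all multiplicities up to the largest, and
find that in low dimensions the crowded sites are governed by a nontrivial critical exponent.

The process starts from one particle at the origin of $\Z^d$. In each generation every
particle is replaced by an independent number of children distributed as $X$, and each
child is placed independently and uniformly on the parent's site or one of its $2d$
neighbors. We assume throughout that $d\ge3$, that $\E X=1$ and
$\sigma^2=\operatorname{Var}X>0$, and that $f(s)=\E s^X$ is finite for some $s>1$.
Put $b=\sigma^2/2$. Let $Z_n(x)$ be the number of generation-$n$ particles at $x$, and set
\[
Z_n=\sum_xZ_n(x),\qquad M_n(j)=\#\{x:Z_n(x)=j\},\qquad V_n=\max_xZ_n(x).
\]
\citet[Theorem~5]{LZ} showed that the limits $\kappa_j=\lim_n\E M_n(j)$ exist and that
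\begin{equation}\label{eq:LZ}
\law\Bigl(\frac{Z_n}n,\frac{M_n(1)}n,\frac{M_n(2)}n,\dots\Bigm|Z_n>0\Bigr)
\longrightarrow\law\bigl((1,\kappa_1,\kappa_2,\dots)\,bE\bigr),
\end{equation}
where $E$ is exponential with mean one. Their Theorems~3 and~4 give
$c\log n\le V_n\le C\log n$ with conditional probability tending to one. Define
\[
z_*=\sup\Bigl\{z\ge1:\ \sup_{n,x}\E z^{Z_n(x)}<\infty\Bigr\}.
\]
Given $E$, let $\Pi_n(1),\Pi_n(2),\dots$ be independent Poisson variables, where
$\Pi_n(j)$ has mean $bn\kappa_jE$. Unconditionally, $\Pi_n(j)$ is geometric on
$\{0,1,\dots\}$ with mean $bn\kappa_j$. We write $d_{\rm K}$, $d_{\rm TV}$ and $d_{\rm W}$ for
the Kolmogorov, total variation and $L_1$-Wasserstein distances. The letters $c,C$
denote positive constants that may depend on $d$, on $\law(X)$ and on parameters that
have been fixed, and may change between appearances. Our first result holds in every
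transient dimension.

\begin{theorem}\label{t1}
We have $1<z_*<\infty$, all $\kappa_j$ are positive, and $\kappa_{j+1}/\kappa_j\to1/z_*$.
Moreover, there is $\eta>0$ such that for all $n\ge2$,
\begin{align}
d_{\rm K}\bigl(\law(M_n(j)\mid Z_n>0),\law(\Pi_n(j))\bigr)&\le Cn^{-c}
&&\text{for all }j\ge1,\label{eq:K}\\
d_{\rm TV}\bigl(\law((M_n(i))_{i\ge j}\mid Z_n>0),\law((\Pi_n(i))_{i\ge j})\bigr)&\le Cn^{-c}
&&\text{for all }j\ge(1-\eta)\frac{\log n}{\log z_*}.\label{eq:TV}
\end{align}
\end{theorem}

The crowded sites are therefore controlled by the size of $\kappa_j$ for large $j$, which
is the subject of our main result. To state it, let $d\in\{3,4\}$, and let $U$ be the unique
positive solution of
\begin{equation}\label{eq:HW}
\Delta U+\tfrac12y\cdot\nabla U+U+U^2=0\quad\text{on }\R^d,\qquad U(y)=o(|y|^{-2})
\text{ as }|y|\to\infty;
\end{equation}
see Theorem~\ref{t:known}. Let $\mu=\mu_d$ be the largest eigenvalue of
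$\Delta+\frac12y\cdot\nabla+1+2U$ on $L^2(e^{|y|^2/4}dy)$, and put
\[
a_d=\frac{d-2}{2\mu_d}.
\]
Lemma~\ref{l:spec} shows that $0<a_d<1$.

\begin{theorem}\label{t2}
Assume in addition that $f(s)\to\infty$ as $s$ increases to the radius of convergence
of $f$ (as it does when $X$ is bounded, Poisson or geometric).
\begin{enumerate}
\item[(i)] If $d\in\{3,4\}$, there is $A\in(0,\infty)$ such that
$\kappa_j\sim A\,j^{a_d-1}z_*^{-j}$ as $j\to\infty$.
\item[(ii)] If $d\ge7$, then $c\,j^{-1}z_*^{-j}\le\kappa_j\le C\,j^{-1}z_*^{-j}$ for all $j\ge1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\xi$ be logistic, so that $\Pp(\xi<s)=1/(1+e^{-s})$. For every $d\ge3$ there are real
numbers $\beta_n\sim\log n$ such that
\[
d_{\rm TV}\Bigl(\law(V_n\mid Z_n>0),\
\law\Bigl(\Bigl\lfloor\frac{\beta_n+\xi}{\log z_*}\Bigr\rfloor\Bigr)\Bigr)\longrightarrow0 .
\]
Under the assumption of Theorem~\ref{t2}, there is a constant $A'$ such that
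\[
\beta_n=\begin{cases}\log n-(1-a_d)\log\log n+A'+o(1),&d\in\{3,4\},\\
\log n-\log\log n+O(1),&d\ge7.\end{cases}
\]
\end{corollary}

Some comments are in order. To our knowledge, even the convergence of $V_n/\log n$ is new;
see \citet{BCL} for a recent account of what is known, and for the typical occupancy when
$d=2$. Related but different questions are the thick points of super-Brownian motion
\citep{BM} and the tail of the total number of visits to a site over all generations
\citep{AHJ}. The number $z_*$ depends on the offspring law, while $a_d$ depends only on
$d$; we know no closed form for either. Two things are left open. First, for $d=5,6$ we
obtain the logistic law and the leading term of $\beta_n$, but not the $\log\log n$ term.
We expect its coefficient to depend on the offspring law when $d=5$. Second, for $d\ge7$ we
do not claim that $jz_*^j\kappa_j$ converges, and we expect it to oscillate in general.

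Let us describe the proofs. For Theorem~\ref{t1} we split generation $n$ into the families of
the particles of a slightly earlier generation, as \citet{LZ} and \citet{PRR} do. The number
of families is controlled by the following form of Yaglom's theorem.

\begin{theorem}[{\citealp[Theorem~3.3]{PR}}]\label{t:PR}
If $\E X=1$, $\sigma^2>0$ and $\E X^3<\infty$, then for $n\ge2$,
$d_{\rm W}(\law(Z_n/n\mid Z_n>0),\law(bE))\le C\log n/n$.
\end{theorem}

Theorem~\ref{t2} requires a different approach. The function $\E z^{Z_n(x)}-1$ solves a
lattice version of $u_t=\Delta u+u^2$, and $z_*$ is the threshold between decay and blow-up.
The singularity of $\sum_j\kappa_jz^j$ at $z_*$ is determined by two features of the threshold
solution: how fast its mass grows, and how fast nearby solutions separate from it. For
$d=3,4$ we show that it spreads out and becomes self-similar with profile $U$. Its mass then
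grows like $n^{d/2-1}$ and perturbations grow like $n^\mu$, and $a_d$ is the ratio of these
exponents. For $d\ge7$ the square is supercritical for the Sobolev embedding. We show that
the threshold solution then stays concentrated on the scale of the lattice, and perturbations
grow exponentially. Heuristically, a site with $j$ particles is the work of a family that is
about $j^{1/\mu}$ generations old in the first case, and about $\log j$ generations old in the
second. In both cases we prove that a small loss near the origin makes the solution collapse.
This bounds the generating function at complex arguments, and the coefficients are then
recovered by Fourier inversion, in the spirit of \citet{FO}.

The link between exponential moments of critical branching systems and blow-up is well known;
see for example \citet{LR}. For the continuous equation, the self-similar behavior of
threshold solutions goes back to \citet{Kavian} and \citet{Kawanago}. Those results do not
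apply to the lattice recursion, which has no scale invariance, and we need a rate of
convergence as well.

In Section~\ref{s:main} we set up the recursion and prove Theorem~\ref{t1}. We then analyze
the threshold solution, and deduce Theorem~\ref{t2} and Corollary~\ref{cor} in
Section~\ref{s:t2}. Section~\ref{s:pde} contains the facts about the continuous equation that
are used along the way.

\section{Generating functions, moment bounds and proofs}\label{s:main}

Let $D=1/(2d+1)$, let $P$ be the operator that averages over a site and its neighbors, and put
$p_n=P^n\delta_0$, so that $\|p_n\|_\infty\le Cn^{-d/2}$. In this section, norms and inner
products of functions on the lattice are those of $\ell^q(\Z^d)$. Let
\[
\phi(s)=f(1+s)-1=s+bs^2+\cdots,
\]
a power series with non-negative coefficients, which we allow to take the value $+\infty$.

\smallskip\noindent{\bf The recursion.}
A \emph{solution} is a sequence of non-negative functions on $\Z^d$ with
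$v_{n+1}=\phi(Pv_n)$. Conditioning on the first generation gives
$1+v_n(0)=\E\prod_x(1+v_0(x))^{Z_n(x)}$. In particular, by symmetry,
\[
u^z_n(x):=\E z^{Z_n(x)}-1
\]
is the solution started from $(z-1)\delta_0$. Since $\phi$ is increasing and convex, $v_n(x)$ is
an increasing convex function of $v_0$. Define
\[
S(v)=\sum_{k\ge0}\|P^kv\|_\infty .
\]
The first two parts of the next lemma are lattice forms of estimates of \citet{Weissler}.
For $z$ close to $1$, the bound in the third part is in \citet{LZ}.

\begin{lemma}\label{l:basic}
There are constants $C$ and $\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] Every bounded solution satisfies, for $k\ge0$ and $n\ge m$,
\begin{equation}\label{eq:basic}
\|P^kv_n\|_\infty\le\frac C{k+1},\qquad
v_n\le\exp\Bigl(C\sum_{i=m}^{n-1}\|v_i\|_\infty\Bigr)P^{n-m}v_m .
\end{equation}
\item[(ii)] If $S(v_0)\le\eps_0$, then $v_n\le2P^nv_0$ for all $n$.
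\item[(iii)] We have $1<z_*<\infty$, the solution $u^{z_*}$ is bounded, and $u^z_n\le C_zp_n$
whenever $1<z<z_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v_{n+1}(x)\ge bD^2v_n(x)^2$, a bounded solution never exceeds $C_0=1/(bD^2)$. By
Jensen's inequality, the numbers $t_i=P^{k-i}v_{n+i}(x)\le C_0$, $0\le i\le k$, satisfy
$t_{i+1}\ge t_i+bt_i^2$. If $t_0>0$, this gives $1/t_i-1/t_{i+1}\ge c$, and the first bound
in (i) follows. The second holds because $\phi(s)\le s(1+Cs)$ whenever $\phi(s)\le C_0$. The
same inequality gives (ii) by induction on $n$.

By (ii), there is $z_0>1$ with $u^{z_0}_n\le Cp_n$. Also $z_*\le1+C_0$, and $u^{z_*}\le C_0$ by
monotone convergence. Let $z_0<z<z_*$, and write $z-1=(z_0-1)^\theta(z_*-1)^{1-\theta}$ with
$0<\theta<1$. As $P^ku^z_n(x)$ is a power series in $z-1$ with non-negative coefficients,
H\"older's inequality and (i) give
\[
\|P^ku_n^z\|_\infty\le C(n+k)^{-\theta d/2}(k+1)^{\theta-1}.
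\]
Thus $S(u_n^z)\le Cn^{-\theta(d-2)/2}\to0$. By (ii), $\sum_n\|u^z_n\|_\infty<\infty$, and
\eqref{eq:basic} completes the proof.
\end{proof}

Write $K_n(z)=\sum_xu_n^z(x)=\sum_{j\ge1}\E M_n(j)(z^j-1)$ and
$K(z)=\sum_{j\ge1}\kappa_j(z^j-1)$.

\begin{lemma}\label{l:kappa}
\begin{enumerate}
\item[(i)] $K_n\to K$ on $\{|z|<z_*\}$, and for $1<z<z_*$,
\begin{equation}\label{eq:kup}
\kappa_j\le C_zz^{-j},\qquad|\E M_n(j)-\kappa_j|\le C_zz^{-j}n^{1-d/2}.
\end{equation}
\item[(ii)] There is $c_0>0$ such that $\kappa_j\ge c_0\E M_n(j)$ and, for all $j,k,n\ge1$ and $x$,
\begin{equation}\label{eq:conv}
\kappa_j\ge c_0^k\,\Pp\bigl(Z_n^{1}(x)+\dots+Z_n^{k}(x)=j\bigr),
\end{equation}
where the summands are independent copies of $Z_n(x)$. In particular $\kappa_j>0$.
\item[(iii)] $\kappa_{j+1}/\kappa_j\to1/z_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For complex $z'$ with $|z'|\le z$ we have $|u_n^{z'}|\le u_n^z+2p_n\le Cp_n$. Hence
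\[
|K_{n+1}(z')-K_n(z')|\le C\|p_{n+1}\|_2^2\le Cn^{-d/2}.
\]
Sum over $n$ and apply Cauchy's estimate.

(ii) Count only the sites reached by descendants of exactly one child of the root. This gives
$\E M_{n+1}(j)\ge f'(1-\|p_{n+1}\|_\infty)\,\E M_n(j)$, and the infinite product of these
factors is positive. So $\kappa_j\ge c\,\E M_n(j)\ge c\,\Pp(Z_n(x)=j)$ for all $n$ and $x$.
Now fix $l\ge2$ with $\Pp(X=l)>0$, and let $m$ be minimal with $l^m\ge k$. With probability at
least $c^k$, every particle before generation $m$ has $l$ children, all at the origin, and all
but the first $k$ particles of generation $m$ are childless. On this event $Z_{m+n}(x)$ is a
sum of $k$ independent copies of $Z_n(x)$. This proves \eqref{eq:conv}.

(iii) We first show that $z_*^j\kappa_j=e^{o(j)}$. The upper bound is in \eqref{eq:kup}. Let
$z>z_*$. Since $u^{z'}$ is unbounded for $z_*<z'<z$, so are the numbers $z^i\Pp(Z_n(x)=i)$.
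Fix $n,i\ge1$ and $x$ with $c_0\Pp(Z_n(x)=i)\ge z^{-i}$. Then also $\Pp(Z_n(x)=1)>0$. Write
$j=ki+r$ with $0\le r<i$, and use \eqref{eq:conv} with $k$ summands equal to $i$ and $r$ equal
to $1$. We get $\kappa_j\ge cz^{-j}$, as required.

We pass to ratios as in \citet{KO}. Let $Y_n(x)$ count the generation-$n$ particles whose parent
is within distance one of $x$, and put $\nu_n(k)=\sum_x\Pp(Y_n(x)=k)$ for $k\ge1$. Given
$Y_n(x)=k$, the variable $Z_n(x)$ is $\Bin(k,D)$. With $\rho=1-D+Dz_*$ and $q=Dz_*/\rho$,
\[
z_*^j\,\E M_n(j)=\sum_{k\ge j}\nu_n(k)\rho^k\,\Bin(k,q)\{j\}.
\]
Also $\sum_k\nu_n(k)((1-D+Dz)^k-1)=K_n(z)\le C_z$ for $1<z<z_*$. Hence
$\nu_n(k)\rho^k\le C_\delta e^{\delta k}$ for every $\delta>0$, uniformly in $n$. Fix a small
$\eps>0$. By Hoeffding's inequality, the terms with $|j/k-q|>\eps$ contribute at most
$C_\eps e^{-c\eps^2j}$, both to this sum and to the sum for $j+1$. For the other terms, and
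large $j$,
\[
\frac{\Bin(k,q)\{j+1\}}{\Bin(k,q)\{j\}}=\frac{(k-j)q}{(j+1)(1-q)}=1+O(\eps).
\]
Letting $n\to\infty$, we find
$|z_*^{j+1}\kappa_{j+1}-z_*^j\kappa_j|\le C\eps z_*^j\kappa_j+C_\eps e^{-c\eps^2j}$. Since
$z_*^j\kappa_j=e^{o(j)}$, this proves (iii).
\end{proof}

\noindent{\bf Decomposition into families.}
Let $\ell<n$ and $m=n-\ell$. For each particle of generation $m$, count the sites that hold
exactly $j$ of its generation-$n$ descendants, and let $M'(j)$ be the sum of these counts. Given
$Z_m$, the sequence $M'(\cdot)$ is a sum of $Z_m$ independent copies of $M_\ell(\cdot)$.

\begin{lemma}\label{l:block}
Let $1<z<z_*$, $\zeta=(1+z_*)/2$ and $H=\sum_{i\ge j}M_\ell(i)$. For large $\ell$ and all $j\ge1$,
\[
\E\sum_{i\ge j}|M_n(i)-M'(i)|\le C_zz^{-j}\ell^{1-d/2},\qquad
\E[H(H-1)]\le C\ell^{2d}\zeta^{-2j}.
\]
\end{lemma}

\begin{proof}
Call a site shared if its generation-$n$ particles have more than one ancestor in generation
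$m$. Only shared sites with $Z_n(x)\ge j$ contribute to the first sum. Each contributes at most
$1+Z_n(x)\le Cz^{-j}z_1^{Z_n(x)}$, where we fix $z_1\in(z,z_*)$. The particles at a shared site
have their last common ancestor in a generation $n-r$ with $r>\ell$, and at least two children
of that ancestor have descendants at the site. Put
$g_r(x)=\E[z_1^{Z_r(x)};Z_r(x)>0]\le Cp_r(x)$. Summing over the ancestor, with $\E Z_{n-r}=1$,
and over the pair of children, we bound the first expectation by
\[
Cz^{-j}\sum_{r>\ell}\sum_xf''\bigl(1+Pu^{z_1}_{r-1}(x)\bigr)\,\bigl(Pg_{r-1}(x)\bigr)^2
\le Cz^{-j}\sum_{r>\ell}r^{-d/2}.
\]

For $x\ne y$, the function $(\zeta-1)(\delta_x+\delta_y)$ is the average of $(z_*-1)\delta_x$ and
$(z_*-1)\delta_y$. By convexity in the initial condition,
$\E\zeta^{Z_\ell(x)+Z_\ell(y)}\le1+C_0$. Apply Markov's inequality and sum over the
$O(\ell^{2d})$ possible pairs.
\end{proof}

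\begin{proof}[Proof of Theorem~\ref{t1}]
The first assertions are in Lemmas~\ref{l:basic} and~\ref{l:kappa}. For the rest we may take $n$
large, and $\ell$ will be a small power of $n$. The probabilities $\pi_k=\Pp(Z_k>0)$ satisfy
$\pi_k\asymp1/k$ and $\pi_k-\pi_{k+1}\le b\pi_k^2$. So we may condition on $Z_m>0$ instead of
$Z_n>0$, at a cost $O(\ell/n)$ in total variation. This conditioning multiplies expectations of
non-negative variables by at most $Cn$. By Theorem~\ref{t:PR}, the conditioned $Z_m$ can be
coupled to $E$ so that $\E|Z_m-bnE|\le C\ell$.

We start with \eqref{eq:TV}. Comparing the probabilities of the unit vectors shows that
$(M_\ell(i))_{i\ge j}$ is within total variation distance $C(\E[H(H-1)]+(\E H)^2)$ of a sequence
of independent Poisson variables with the same means. By \eqref{eq:kup}, $\E H\le Cz^{-j}$, and
changing the means to $\kappa_i$ costs at most $Cz^{-j}\ell^{1-d/2}$. We add these errors over the
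$Z_m$ families, replace $Z_m$ by $bnE$ in the Poisson means, and use Lemma~\ref{l:block}. The
distance in \eqref{eq:TV} is then at most
\[
C\bigl(nz^{-j}\ell^{1-d/2}+n\ell^{2d}\zeta^{-2j}+nz^{-2j}+\ell z^{-j}+\ell/n\bigr).
\]
Now $\zeta^2=z_*^{1+\gamma}$ for some $\gamma>0$. Take $\ell=\lfloor n^{\min(\gamma,1)/(4d)}\rfloor$.
For $z=z_*$ and $j=\log n/\log z_*$, each term would be a negative power of $n$. This remains
true for $z$ slightly below $z_*$ and $j\ge(1-\eta)\log n/\log z_*$, if $\eta$ is small.

For such $j$, \eqref{eq:K} follows from \eqref{eq:TV}. For smaller $j$, Lemma~\ref{l:kappa}(iii)
gives $n\kappa_j\ge cn^{\eta/2}$, and we take $\ell=\lfloor n^{\eta/(4d)}\rfloor$. Since
$M_\ell(j)\le(2\ell+1)^d$, Lemma~\ref{l:kappa}(ii) gives
$\operatorname{Var}M_\ell(j)\le C\ell^d\kappa_j$. Therefore
\[
\frac1{n\kappa_j}\,\E\bigl[|M_n(j)-\kappa_jZ_m|\bigm|Z_m>0\bigr]
\le C\frac{z^{-j}\ell^{1-d/2}}{\kappa_j}+C\Bigl(\frac{\ell^d}{n\kappa_j}\Bigr)^{1/2}\le Cn^{-c},
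\]
provided $z$ is close enough to $z_*$. So the conditional law of $M_n(j)/(bn\kappa_j)$ is within
$Cn^{-c}$ of $\law(E)$ in $d_{\rm W}$. The same holds for $\Pi_n(j)/(bn\kappa_j)$. As $E$ has a
bounded density, \eqref{eq:K} follows.
\end{proof}

\subsection{The threshold solution}

From now on we assume the hypothesis of Theorem~\ref{t2}, and write $u_n=u_n^{z_*}$. Because
$\phi(Pu_n)\le C_0$, the values of $Pu_n$ stay a fixed distance below the radius of convergence
of $\phi$. Thus each derivative of $\phi$ is bounded on these values, and for fixed $n$ the
finitely supported function $u^z_n$ is analytic in $z$ near $z_*$. It follows that
\begin{equation}\label{eq:notsmall}
S(u_n)\ge\eps_0\qquad\text{for all }n,
\end{equation}
since otherwise Lemma~\ref{l:basic}(ii) would make $u^z$ bounded for some $z>z_*$.

Let $w_n,w_n^{(2)},w_n^{(3)}$ be the first three derivatives of $u_n^z$ in $z$ at $z_*$, and put
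\[
N_n=\sum_{k=0}^n\|w_k\|_\infty .
\]
Then $w_0=\delta_0$ and $w_{n+1}=\phi'(Pu_n)Pw_n\ge Pw_n$, and $N_{n+1}\le CN_n$. The higher
derivatives start from $0$ and obey the same linear recursion, with the source terms
$\phi''(Pu_n)(Pw_n)^2$ and $3\phi''(Pu_n)\,Pw_n\,Pw_n^{(2)}+\phi'''(Pu_n)(Pw_n)^3$ respectively.
The first source is at most $C\|w_n\|_\infty w_{n+1}$, which gives the first bound below. The
second source is then at most $CN_n\|w_n\|_\infty w_{n+1}$. Hence
\begin{equation}\label{eq:moments}
w_n^{(2)}\le CN_nw_n,\qquad w_n^{(3)}\le CN_n^2w_n .
\end{equation}

The next lemma extends a reflection argument of \citet{LZ} to diagonal hyperplanes, in the manner
of \citet{MMS}.

\begin{lemma}\label{l:mono}
If $\|y\|_1\le\|x\|_\infty$, then $u_n(x)\le u_n(y)$ and $w_n(x)\le w_n(y)$. Moreover,
\begin{equation}\label{eq:space}
u_n(x)\le C/(1+|x|^2).
\end{equation}
\end{lemma}

\begin{proof}
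Let $\varsigma$ be a Euclidean reflection preserving $\Z^d$, and let $\mathbb H$ be the side of its
hyperplane containing $0$. For $x,y\in\mathbb H$ we have $|x-y|\le|x-\varsigma y|$, so
$P(x,y)\ge P(x,\varsigma y)$. Since
\[
Pv(x)-Pv(\varsigma x)=\sum_{y\in\mathbb H}\bigl(P(x,y)-P(x,\varsigma y)\bigr)\bigl(v(y)-v(\varsigma y)\bigr),
\]
the property ``$v\ge v\circ\varsigma$ on $\mathbb H$'' is preserved by $P$. It is also preserved by
increasing functions and by products of non-negative functions, so it holds for $u_n$ and $w_n$.
The hyperplanes $x_i=k+\frac12$ show that $u_n$ is non-increasing in each $|x_i|$. The hyperplanes
$x_1-x_i=k$ show that $u_n(x+e_1-e_i)\le u_n(x)$ when $x_1\ge x_i\ge1$. With the lattice
symmetries, this gives
\[
u_n(y)\ge u_n(\|y\|_1e_1)\ge u_n(\|x\|_\infty e_1)\ge u_n(x),
\]
and likewise for $w_n$. Finally, for $k=\|x\|_\infty^2$ we get $P^ku_n(0)\ge cu_n(x)$, and
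\eqref{eq:basic} gives \eqref{eq:space}.
\end{proof}

Our other general tool is an energy of the kind used by \citet{MW} for networks with parallel
updating.

\begin{lemma}\label{l:energy}
We have $\sum_n\|u_{n+2}-u_n\|_2^2<\infty$. Also, for $1\le L\le m$,
\begin{equation}\label{eq:cubic}
\sum_{k=m-L+1}^m\|u_k\|_3^3\le C\bigl(L+\|u_m\|_2^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\phi^{-1}$ and $\Psi(s)=\int_0^s\psi$. On $[0,C_0]$ we have $c\le\psi'\le1$ and
$\psi''\le-c$. For $v=u^z$ with $1<z\le z_*$, define
\[
\cE_n=\sum_x\bigl(\Psi(v_n)+\Psi(v_{n+1})\bigr)-\langle v_{n+1},Pv_n\rangle .
\]
Since $P$ is symmetric and $Pv_{n+1}=\psi(v_{n+2})$,
\[
\cE_n-\cE_{n+1}=\sum_x\bigl(\Psi(v_n)-\Psi(v_{n+2})-\psi(v_{n+2})(v_n-v_{n+2})\bigr)
\ge c\|v_{n+2}-v_n\|_2^2 .
\]
If $z<z_*$, then $\|v_n\|_2\to0$, so $\cE_n\to0$ and therefore $\cE_n\ge0$ for all $n$. By continuity
this holds at $z=z_*$, which proves the first claim. Next, $\Theta(s)=2\Psi(s)-s\psi(s)$ has
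$\Theta''(s)=-s\psi''(s)$, so $\Theta(s)\ge cs^3$. At $z=z_*$ we have
\[
\cE_0\ge\cE_{k-1}=\sum_x\Theta(u_k)+\sum_x\Psi(u_{k-1})-\sum_x\Psi(u_k).
\]
Summing over $k$ and using $0\le\Psi(s)\le s^2/2$ gives \eqref{eq:cubic}.
\end{proof}

The following proposition collects what we need about the threshold solution. Its second part is
the collapse mentioned in the introduction. We prove it in the next two subsections.

\begin{proposition}\label{p:key}
Let $\tau_n=n$ and $a=a_d$ if $d\in\{3,4\}$, and let $\tau_n=1$ and $a=0$ if $d\ge7$. Put
$B_n=\{x:|x|^2<\tau_n\}$.
\begin{enumerate}
\item[(i)] We have $N_n\to\infty$ and $\tau_n^{d/2-1}\asymp N_n^a$. For large $n$,
$u_n\asymp1/\tau_n$ and $w_n\asymp N_n/\tau_n$ on $B_n$, and
\[
\|w_n\|_\infty\le CN_n/\tau_n,\qquad\|w_n\|_1\le CN_n\tau_n^{d/2-1}.
\]
\item[(ii)] Fix $\eta>0$, and let $(v_n)_{n\ge m}$ be the solution started from
$v_m=(u_m-\eta\tau_m^{-1}\ind_{B_m})_+$. Then
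$\limsup_{m\to\infty}\sum_{n\ge m}\|v_n\|_\infty<\infty$.
\end{enumerate}
\end{proposition}

\subsection{Dimensions seven and higher}

\begin{lemma}\label{l:loc}
Let $d\ge7$ and $\alpha=d-3$. Then $u_n(x)\le C(1+|x|)^{-\alpha}$ and $u_n(0)\ge c_1>0$ for all $n$.
\end{lemma}

\begin{proof}
The function $h(x)=|x|^{-\alpha}$ has $\Delta h=-\alpha|x|^{-2}h$. So there is $R_1$ such that
$Ph(x)\le(1-c|x|^{-2})h(x)$ for $|x|\ge R_1$. Also $u_{k+1}\le(1+Cu_{k+1})Pu_k$. Fix $\eps>0$ with
$C\eps\le c$ for these two constants. Given $n$, let $R\ge R_1$ be minimal such that
$u_k(x)\le\eps|x|^{-2}$ for all $k\le n$ and $|x|>R$. Using \eqref{eq:space} for $|x|\le R$, and
induction on $k$ for $|x|>R$, we obtain
\begin{equation}\label{eq:barrier}
u_k(x)\le CR^{\alpha-2}|x|^{-\alpha}\qquad(k\le n,\ x\ne0).
\end{equation}
Since $2\alpha>d$, \eqref{eq:space} and \eqref{eq:barrier} give $\|u_k\|_2^2\le CR^{d-4}$ for $k\le n$.

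We claim that $R$ is bounded independently of $n$. If $R>R_1$, then $u_m(x)>\eps R^{-2}$ for some
$m\le n$ and $|x|=R$. By Lemma~\ref{l:mono}, $u_m\ge\eps R^{-2}$ on
$B=\{y:\|y\|_1\le R/\sqrt d\}$, so $\|u_m\ind_B\|_2\ge cR^{d/2-2}$. By Lemma~\ref{l:energy} and
Cauchy--Schwarz, $\|u_m-u_k\|_2\le C\sqrt{m-k}$ when $m-k$ is even. Let
$L=\lfloor c'R^{d-4}\rfloor$ with $c'$ small. Then $\|u_k\ind_B\|_2\ge\frac12cR^{d/2-2}$ for all such
$k\ge0$ with $m-L\le k\le m$. For large $R$ this cannot hold for $k\in\{0,1\}$, so $m>L$.
H\"older's inequality gives
\[
\|u_k\|_3^3\ge|B|^{-1/2}\|u_k\ind_B\|_2^3\ge cR^{d-6}
\]
for these $k$. Now \eqref{eq:cubic} yields $LR^{d-6}\le C(L+R^{d-4})\le CL$. As $d>6$, the claim
follows, and \eqref{eq:barrier} is the required upper bound.

That bound implies $\|P^ku_n\|_\infty\le C(k+1)^{-\alpha/2}$. Since $\alpha>2$,
\begin{equation}\label{eq:Shigh}
S(v)\le C\|v\|_\infty^{1-2/\alpha}\qquad\text{whenever }0\le v\le u_n .
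\end{equation}
By \eqref{eq:notsmall}, $u_n(0)=\|u_n\|_\infty$ is bounded below.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key} for $d\ge7$]
We begin with (ii). It suffices to show that every sequence $m\to\infty$ has a subsequence along
which the sums are bounded. Pass to a subsequence on which $u_{m+k}\to\hat u_k$ and
$v_{m+k}\to\hat v_k$ pointwise for every $k\ge0$. These are solutions with $\hat v\le\hat u$. By
Lemma~\ref{l:loc}, the convergence is uniform, all the functions are dominated by a fixed element
of $\ell^2$, and $\hat v_0(0)<\hat u_0(0)$. By Lemma~\ref{l:energy}, $\hat u_{k+2}=\hat u_k$.

Let $J_k=\langle\hat v_k,P\hat u_{k+1}\rangle$ and $J_*=\langle\hat u_0,P\hat u_1\rangle$, so that
$J_0<J_*$. Since $s\phi(t)-t\phi(s)\ge bst(t-s)$ for $0\le s\le t$,
\[
J_k-J_{k+1}=\langle P\hat v_k,\phi(P\hat u_k)\rangle-\langle\phi(P\hat v_k),P\hat u_k\rangle
\ge b\sum_xP\hat v_k\,P\hat u_k\,(P\hat u_k-P\hat v_k)\ge0 .
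\]
Thus $J_k$ decreases and the last sum tends to zero. Let $v^*$ be a pointwise limit of
$(\hat v_{k_i+k})_{k\ge0}$ along even $k_i\to\infty$. Then $v^*$ is a solution, and
$Pv_k^*(x)\in\{0,P\hat u_k(x)\}$ for all $k$ and $x$. Suppose $v_0^*\ne0$. Then at each $x$ we
eventually have $v_k^*(x)>0$, and hence $v_k^*(x)=\hat u_k(x)$. This gives
$\langle v_k^*,P\hat u_{k+1}\rangle\to J_*$, whereas these numbers are at most $J_0$. So $v_0^*=0$.

Consequently $\|\hat v_L\|_\infty$ is as small as we like for a suitable $L$. By \eqref{eq:Shigh} we
can arrange that $S(v_{m+L})\le\eps_0$ for all large $m$ in the subsequence. Then
$\sum_{n\ge m}\|v_n\|_\infty\le C_0L+2\eps_0$ by Lemma~\ref{l:basic}(ii). This proves (ii).

For (i), apply (ii) with $\eta=c_1/4$. There is $L$ such that, for each large $m$, some
$n\in(m,m+L]$ has $v_n(0)\le c_1/2$. By convexity,
$u_{k+1}-v_{k+1}\le\phi'(Pu_k)P(u_k-v_k)$, and so $u_n-v_n\le\eta w_n/w_m(0)$. Evaluating at the
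origin gives $w_n(0)\ge2w_m(0)$. Since also $w_{k+1}(0)\ge Dw_k(0)$, we obtain
\begin{equation}\label{eq:expgrowth}
w_n(0)\ge ce^{c(n-m)}w_m(0)\qquad\text{for all }n\ge m .
\end{equation}
As $\|w_n\|_\infty=w_n(0)$, it follows that $N_n\asymp w_n(0)\to\infty$. Finally, $Pu_n$ is uniformly
small outside a large ball, so for every $\eps>0$,
\[
\|w_{n+1}\|_1\le\|w_n\|_1+C\langle Pu_n,Pw_n\rangle\le(1+\eps)\|w_n\|_1+C_\eps w_n(0).
\]
For small $\eps$, iterating and using \eqref{eq:expgrowth} gives $\|w_n\|_1\le Cw_n(0)$.
\end{proof}

\subsection{Dimensions three and four}

In this subsection $d\in\{3,4\}$. Let $\Phi>0$ be the eigenfunction belonging to $\mu$, and put
\[
\su(t,y)=t^{-1}U(y/\sqrt t),\qquad\sw(t,y)=t^{\mu-1}\Phi(y/\sqrt t).
\]
Then $\su_t=\Delta\su+\su^2$ and $\sw_t=\Delta\sw+2\su\sw$.

\smallskip\noindent{\bf Rescaling.}
For a sequence $h_n$ of functions on $\Z^d$, define
\[
h^{[T]}(t,y)=bT\,h_{\lfloor Tt\rfloor}\bigl(\lfloor\sqrt{DT}\,y\rfloor\bigr).
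\]
If $h_{n+1}=Ph_n+s_n$, then
\begin{equation}\label{eq:duh}
h_n=P^{n-m}h_m+\sum_{k=m}^{n-1}P^{n-1-k}s_k .
\end{equation}
Suppose that $T\to\infty$, where $h$ may depend on $T$, and that $h^{[T]}$ and $Ts^{[T]}$ are bounded
uniformly in $T$ and $y$, locally uniformly for $t$ in an open interval. The standard estimate
$\|p_{k+i}(\cdot+x)-p_k\|_1\le C(|x|+\sqrt i)/\sqrt k$ and \eqref{eq:duh} show that $h^{[T]}$ is
asymptotically equicontinuous. So a subsequence converges locally uniformly to a continuous function.
If $Ts^{[T]}$ also converges locally uniformly, the central limit theorem turns \eqref{eq:duh} into
Duhamel's formula for the heat equation. In particular, limits of rescaled solutions are classical
solutions of $\sv_t=\Delta\sv+\sv^2$. Below, limits of rescaled sequences are meant in this sense.

\begin{lemma}\label{l:apriori}
For $n\ge1$ we have $u_n(x)\le Cn^{-1}e^{-c|x|/\sqrt n}$ and $u_n(0)\ge c/n$.
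\end{lemma}

\begin{proof}
Put $\gamma_n=u_n(0)=\|u_n\|_\infty$. We first show that $\gamma_n\to0$. By Lemma~\ref{l:energy}, any
pointwise limit $\hat u$ of time shifts of $u$ is a solution of period two. So $h=\hat u_0+\hat u_1$
satisfies $h\ge Ph+s$ with $s=\frac b2(Ph)^2$. Hence $h\ge G*s$, where
$G=\sum_kp_k\asymp(1+|x|)^{2-d}$. If $h\ne0$, then $h\ge cG$, so $\sum_xs(x)=\infty$ because $d\le4$.
But then $|x|^{d-2}h(x)\to\infty$, contradicting \eqref{eq:space}.

Next we show that $\gamma_n\le C/n$, by the doubling argument of \citet{PQS}. Suppose
$n\gamma_n\to\infty$ along a subsequence. Let $r(k)=n/2-|k-n|$, and let $m$ maximize $r(k)\gamma_k$.
Then $m\ge n/2$, $r(m)\gamma_m\to\infty$, and $\gamma_k\le2\gamma_m$ for $|k-m|\le r(m)/2$. Shift time
by $m$ and rescale with $T=1/\gamma_m\to\infty$. In the limit we get a bounded solution
$\sv\ge0$ on $\R\times\R^d$ with $\sv(0,0)=b$. It is positive by the maximum principle, which
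contradicts Theorem~\ref{t:known}(i).

Now fix $n\ge4$. By \eqref{eq:space}, $u_k(x)\le C/n$ when $x_1\ge\sqrt n-1$. Hence
$u_{k+1}(x)\le(1+C/n)Pu_k(x)$ when $x_1\ge\sqrt n$. The operator $P$ multiplies $e^{-x_1/\sqrt n}$
by at most $e^{1/n}$, so induction on $k$ gives
\[
u_k(x)\le Cn^{-1}\exp\bigl(C'k/n-x_1/\sqrt n\bigr)\qquad(x_1\ge\sqrt n-1).
\]
Taking $k=n$, and using symmetry and $\gamma_n\le C/n$, we get the upper bound. In particular
$\|u_n\|_1\le Cn^{d/2-1}$. Therefore, for $0\le v\le u_n$,
\begin{equation}\label{eq:Slow}
S(v)\le\sum_{k\ge0}\min\bigl(\|v\|_\infty,\,Cn^{d/2-1}(k+1)^{-d/2}\bigr)
\le C\bigl(n\|v\|_\infty\bigr)^{1-2/d}.
\end{equation}
The lower bound now follows from \eqref{eq:notsmall}.
\end{proof}

\begin{lemma}\label{l:rate}
Let $\bar u_n(x)=(bn)^{-1}U(x/\sqrt{Dn})$. Then $\|u_n-\bar u_n\|_\infty\le Cn^{-5/4}$.
\end{lemma}

\begin{proof}
Put $e_n=u_n-\bar u_n$ and $\eps_n=n\|e_n\|_\infty$. By Lemmas~\ref{l:apriori} and~\ref{l:rigid}(i),
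every limit of $u^{[T]}$ equals $\su$. With the decay in Lemma~\ref{l:apriori}, this gives $\eps_n\to0$.

Let $\omega_n(x)=e^{-c|x|/\sqrt n}$, with $c$ as in Lemma~\ref{l:apriori}. Taylor expansion and
\eqref{eq:HW} show that $\bar u_{n+1}=\phi(P\bar u_n)+O(n^{-5/2}\omega_n)$ for $n\ge n_0$. Hence
$e_{n+1}=Pe_n+s_n$, where
\[
s_n=q_nPe_n+O(n^{-5/2}\omega_n),\qquad0\le q_n\le C\omega_n/n,\qquad q^{[T]}/b\to2\su .
\]

Suppose that $n^{1/4}\eps_n$ is unbounded. Choose $n\to\infty$ along record times of
$n^{1/4}\sup_{k\ge n}\eps_k$, and let $T\ge n$ attain this supremum. Then
\[
T^{1/4}\eps_T\to\infty,\qquad\eps_k\le\eps_T\max\bigl(1,(T/k)^{1/4}\bigr)\quad\text{for all }k .
\]
It follows that $|s_k|\le C\eps_T\max(1,(T/k)^{1/4})k^{-2}\omega_k$. So along a subsequence,
$e^{[T]}/\eps_T$ converges to a function $h$ with $|h(t,y)|\le Ct^{-1}\max(1,t^{-1/4})$.

Apply \eqref{eq:duh} with $m=n_0$ at time $\lfloor Tt\rfloor$, for fixed $t$. The initial term is
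$O(T^{-d/2})=o(\eps_T/T)$. For small $t_0$, the terms with $k\le t_0T$ contribute at most
\[
CT^{-d/2}\sum_{k\le t_0T}\eps_T(T/k)^{1/4}k^{d/2-2}\le Ct_0^{1/4}\eps_T/T .
\]
Letting $T\to\infty$ and then $t_0\to0$, we find
\begin{equation}\label{eq:lin}
h(t)=\int_0^te^{(t-r)\Delta}\bigl(2\su(r)h(r)\bigr)\,dr .
\end{equation}
At $t=1$, the remaining terms $k>t_0T$ contribute at most $C_{t_0}\eps_T\omega_T(x)/T$. So the maximum
$\eps_T/T$ of $|e_T|$ is attained within distance $C\sqrt T$ of the origin, and $h\ne0$. This
contradicts Lemma~\ref{l:spec}(ii).
\end{proof}

\begin{lemma}\label{l:w}
We have $\|w_n\|_1\le Cn^{\mu+d/2-1}$ and $\|w_n\|_\infty\le Cn^{\mu-1}$. Moreover,
$T^{-\mu}w^{[T]}\to c_2\sw$ for some $c_2>0$.
\end{lemma}

\begin{proof}
Let $\nu=\mu+d/2-1$, $\Phi^*(y)=e^{|y|^2/4}\Phi(y)$ and $\chi_n(x)=n^{-\nu}\Phi^*(x/\sqrt{Dn})$. By
\eqref{eq:adj}, as a function of real variables, $\chi$ satisfies
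$\partial_n\chi+D\Delta\chi+2b\bar u\chi=0$. Lemma~\ref{l:rate} gives
$\phi'(Pu_n)=1+2b\bar u_n+O(n^{-5/4})$. Taylor expansion, with the derivative bounds of
Lemma~\ref{l:spec}(iii), now yields
\[
P\bigl(\phi'(Pu_n)\chi_{n+1}\bigr)=\bigl(1+O(n^{-5/4})\bigr)\chi_n
\]
uniformly on $\Z^d$. Thus $I_n=\langle w_n,\chi_n\rangle$ satisfies $I_{n+1}=(1+O(n^{-5/4}))I_n$, and
converges to some $I\in(0,\infty)$.

Since $\Phi^*$ decays only polynomially, Lemma~\ref{l:apriori} gives $P^2u_n\le Cn^{\nu-1}\chi_n$. Hence
\[
\|w_{n+1}\|_1-\|w_n\|_1\le C\langle P^2u_n,w_n\rangle\le Cn^{\nu-1},
\]
and $\|w_n\|_1\le Cn^\nu$. As $\|u_k\|_\infty\le C/k$, we have $w_n\le CP^{n-m}w_m$ for
$m=\lceil n/2\rceil$, which gives the bound on $\|w_n\|_\infty$.

Let $h$ be a limit of $T^{-\mu}w^{[T]}$. Then $0\le h\le Ct^{\mu-1}$ and
$\int h(t,y)\,dy\le Ct^\nu$, so $h$ satisfies \eqref{eq:lin}. By Lemma~\ref{l:spec}(ii), $h=c_2\sw$ for
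some $c_2$. Since $\Phi^*$ vanishes at infinity and the rescaled mass is bounded, we may pass to the
limit in $I_T$. This gives $I=b^{-1}D^{d/2}c_2\int\Phi\Phi^*$, so $c_2$ is positive and is the same
for all subsequences.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key} for $d\in\{3,4\}$]
Part (i) follows from Lemmas~\ref{l:rate} and~\ref{l:w}, which give $N_n\asymp n^\mu$. For (ii), take
any sequence $m\to\infty$, and pass to a subsequence on which $v^{[m]}\to\sv\le\su$ for $t>1$. Since
$\phi'\ge1$,
\[
u_n-v_n\ge P^{n-m}(u_m-v_m)\ge cm^{-1}P^{n-m}\ind_{B_m},
\]
so $\sv\ne\su$. By Lemma~\ref{l:rigid}(ii), $L\|\sv(L)\|_\infty$ is as small as we like for a large
integer $L$. By Lemma~\ref{l:apriori} and \eqref{eq:Slow}, we can arrange that
$S(v_{Lm})\le\eps_0$ for all large $m$ in the subsequence. Then
$\sum_{n\ge m}\|v_n\|_\infty\le C\log L+2\eps_0$.
\end{proof}

We can now identify the singularity of $K$ along the real axis.

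\begin{lemma}\label{l:real}
There is $A_0\in(0,\infty)$ such that $K(z)\sim A_0(z_*-z)^{-a_d}$ as $z\uparrow z_*$.
\end{lemma}

\begin{proof}
Write $z=z_*-T^{-\mu}$ and $v=u^z$. The second derivative of $u_n^z$ in $z$ is non-negative and
increasing. So Taylor's formula and \eqref{eq:moments} give
\begin{equation}\label{eq:taylor}
0\le v_n-u_n+T^{-\mu}w_n\le C(n/T)^\mu\,T^{-\mu}w_n .
\end{equation}
Any limit $\sv$ of $v^{[T]}$ therefore satisfies $0\le\sv\le\su$ and
$0\le\sv-\su+c_2\sw\le Ct^\mu\sw$. The difference $h$ of two limits obeys $|h|\le Ct^\mu\sw$ and
$h_t=\Delta h+qh$ with $0\le q\le2\su$. Comparison with $\sw$ from time $t_0$ gives
$|h|\le Ct_0^\mu\sw$ at all later times. Letting $t_0\to0$ shows that $h=0$. So $v^{[T]}$ converges to
a single limit $\sv$. This limit is nonzero, because $\su-c_2\sw>0$ at $y=0$ for small $t$. By
Lemma~\ref{l:apriori}, for each $L>0$,
\[
T^{1-d/2}K_{\lfloor LT\rfloor}(z)\longrightarrow b^{-1}D^{d/2}\int\sv(L,y)\,dy\in(0,\infty).
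\]

Now let $m=\lfloor t_0T\rfloor$ with $t_0$ small and fixed. By \eqref{eq:taylor},
$u_m-v_m\ge\eta/m$ on $B_m$ for some $\eta>0$. Proposition~\ref{p:key}(ii) and \eqref{eq:basic} give
$v_n\le CP^{n-m}v_m$ for $n\ge m$. As $\|v_m\|_1\le CT^{d/2-1}$, we get
$\sum_{n\ge\lfloor LT\rfloor}\|v_n\|_\infty\le CL^{1-d/2}$ for $L\ge2$. By \eqref{eq:basic} again,
\[
K_{\lfloor LT\rfloor}(z)\le K(z)\le\exp(CL^{1-d/2})\,K_{\lfloor LT\rfloor}(z).
\]
Letting $T\to\infty$ and then $L\to\infty$ shows that $T^{1-d/2}K(z)$ has a positive finite limit.
Finally, $T^{d/2-1}=(z_*-z)^{-a_d}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}\label{s:t2}

Let $d\in\{3,4\}$ or $d\ge7$, with $a$, $\tau_n$ and $B_n$ as in Proposition~\ref{p:key}. For
$\re\lambda\ge0$ put
\[
G_n(x;\lambda)=\E\bigl[(z_*e^{-\lambda})^{Z_n(x)}\bigr],
\]
and let primes on $G_n$ denote derivatives in $\lambda$. Write
$\mathfrak m_k=\E[Z_n(x)^kz_*^{Z_n(x)}]$. We have $\mathfrak m_1=z_*w_n(x)$. By Cauchy--Schwarz,
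$\mathfrak m_2\ge\mathfrak m_1^2/\E[z_*^{Z_n(x)};Z_n(x)>0]\ge cw_n(x)^2/u_n(x)$. So \eqref{eq:moments}
and Proposition~\ref{p:key}(i) give, for large $n$,
\begin{equation}\label{eq:m23}
\mathfrak m_2\asymp N_n^2/\tau_n,\qquad\mathfrak m_3\le CN_n^3/\tau_n\qquad\text{on }B_n .
\end{equation}

\begin{lemma}\label{l:complex}
For $0\le\re\lambda\le1$, $|\im\lambda|\le\pi$, $\lambda\ne0$ and all $n\ge1$,
$\|G_n''(\cdot\,;\lambda)\|_1\le C|\lambda|^{-2-a}$.
\end{lemma}

\begin{proof}
Let $m$ be large, let $x\in B_m$, and let $Y,Y'$ be independent copies of $Z_m(x)$. For
$\re\zeta\ge0$ we have $1-\re e^{-\zeta}\ge c(|\zeta|^2-|\zeta|^3)_+$. Restricting to the event
$Y'=0$, which has probability at least $\Pp(X=0)>0$, and using \eqref{eq:m23}, we get
\begin{align*}
G_m(x;0)^2-|G_m(x;\lambda)|^2
&=\E\bigl[z_*^{Y+Y'}\bigl(1-\re e^{-\lambda Y-\bar\lambda Y'}\bigr)\bigr]\\
&\ge c\bigl(|\lambda|^2\mathfrak m_2-|\lambda|^3\mathfrak m_3\bigr)_+
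\ge c\,\frac{|\lambda|^2N_m^2}{\tau_m}\bigl(1-C|\lambda|N_m\bigr).
\end{align*}
If $|\lambda|$ is small, let $m$ be the largest index with $C|\lambda|N_m\le\frac12$. Then $m$ is large
and $N_m\asymp1/|\lambda|$. Since $G_m(x;0)=1+u_m(x)\le C$, there is a constant $\eta>0$ such that
$|G_m|\le1+v_m$ on $\Z^d$, with $v$ as in Proposition~\ref{p:key}(ii).

If instead $|\lambda|$ is bounded below, then $|1-D+Dz_*e^{-\lambda}|\le1-D+Dz$ for a fixed
$z\in(1,z_*)$. Then $|G_1|\le1+u_1^z$, and we take $m=1$ and $v=u^z$.

In both cases, $G_{n+1}=f(PG_n)$ gives $|G_n|\le1+v_n$ for $n\ge m$, and
$\sum_{n\ge m}\|v_n\|_\infty\le C$. Hence $|f'(PG_n)|\le1+C\|v_n\|_\infty$, and the product of these
factors is bounded. Differentiating the recursion,
\[
G_{n+1}'=f'(PG_n)PG_n',\qquad G_{n+1}''=f'(PG_n)PG_n''+f''(PG_n)(PG_n')^2 .
\]
Thus $|G_n'|\le CP^{n-m}w_m$. By \eqref{eq:moments}, $|G_m''|\le CN_mw_m$. So for $n\ge m$,
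\[
\|G_n''\|_1\le C\|w_m\|_1\Bigl(N_m+\sum_{k\ge1}\|P^kw_m\|_\infty\Bigr).
\]
By Proposition~\ref{p:key}(i),
$\|P^kw_m\|_\infty\le CN_m\min(\tau_m^{-1},\tau_m^{d/2-1}k^{-d/2})$, whose sum over $k$ is $O(N_m)$.
Therefore $\|G_n''\|_1\le CN_m^{2+a}\le C|\lambda|^{-2-a}$. For $n<m$ we have directly
$\|G_n''\|_1\le CN_n\|w_n\|_1\le CN_m^{2+a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
For $\re\lambda>0$ let $F(\lambda)=\sum_j\kappa_jz_*^je^{-\lambda j}$. By Lemma~\ref{l:kappa}(i),
$F''(\lambda)=\lim_n\sum_xG_n''(x;\lambda)$. So $|F''(\lambda)|\le C|\lambda|^{-2-a}$ in the range of
Lemma~\ref{l:complex}. Fourier inversion on the line $\re\lambda=1/j$ gives
\begin{equation}\label{eq:inv}
j^{1-a}z_*^j\kappa_j=\frac1{2\pi}\int_{-\pi j}^{\pi j}j^{-2-a}F''\Bigl(\frac{1+it}j\Bigr)e^{1+it}\,dt,
\end{equation}
and the integrand is bounded by $C|1+it|^{-2-a}$. This proves the upper bound in (ii).

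Let $d\in\{3,4\}$. By Lemma~\ref{l:real}, $j^{-a}F(\lambda/j)\to A\Gamma(a)\lambda^{-a}$ for real
$\lambda>0$, where $A=A_0z_*^{-a}/\Gamma(a)$. These functions are locally bounded on the right
half-plane, since $|F(\lambda)|\le F(\re\lambda)$. By Vitali's theorem they converge there, together
with their derivatives. By dominated convergence, \eqref{eq:inv} tends to
\[
\frac{A\,\Gamma(a+2)}{2\pi}\int_\R(1+it)^{-2-a}e^{1+it}\,dt=A .
\]
This proves (i).

It remains to prove the lower bound for $d\ge7$. Let $n$ be large, write $N=N_n$, and put
$g(i)=i^2z_*^i\Pp(Z_n(0)=i)$. The Fourier transform of $g$ is $G_n''(0;\sqrt{-1}\,\theta)$. By
\eqref{eq:m23} and Lemma~\ref{l:complex}, its modulus is at most $C\min(N^2,\theta^{-2})$. Hence
\[
|g(i)-g(i')|\le C\int_{-\pi}^\pi\min(N^2,\theta^{-2})\,|\theta(i-i')|^{1/2}\,d\theta
\le C\bigl(N|i-i'|\bigr)^{1/2}.
\]
By \eqref{eq:m23}, $\sum_ig(i)\ge cN^2$ and $\sum_iig(i)\le CN^3$. So there is $i_0\le C_1N$ with
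$g(i_0)\ge cN$. By the last display, there is a constant $c_3>0$ such that
\[
z_*^i\,\Pp(Z_n(0)=i)\ge c/N\qquad\text{for all integers }i\in[i_0,i_0+4c_3N].
\]

Fix a large constant $C_2$. Given a large $j$, we can choose $n$ with $C_2N\le j\le CC_2N$, because
$N_{n+1}\le CN_n$. If $C_2$ is large enough, the set of real $k$ with
$j/k\in[i_0+c_3N,i_0+3c_3N]$ is an interval of length at least one. It thus contains an integer $k$,
and $k$ is bounded by a constant. Choose integers $i_1,\dots,i_{k-1}$ freely within $c_3N/k$ of $j/k$,
and put $i_k=j-i_1-\dots-i_{k-1}$. All $k$ numbers lie in $[i_0,i_0+4c_3N]$, and there are at least
$cN^{k-1}$ choices. By \eqref{eq:conv},
\[
z_*^j\kappa_j\ge c_0^k\cdot cN^{k-1}(c/N)^k\ge c/j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $\bar\kappa_j=\sum_{i\ge j}\kappa_i$. By Theorem~\ref{t1}, $\bar\kappa_j\sim\kappa_jz_*/(z_*-1)$, and
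for $j\ge(1-\eta)\log n/\log z_*$,
\[
\Pp(V_n<j\mid Z_n>0)=\E e^{-bn\bar\kappa_jE}+O(n^{-c})=\frac1{1+bn\bar\kappa_j}+O(n^{-c}).
\]
Let $j_n$ be the least $j$ with $bn\bar\kappa_j\le1$, and set $\beta_n=\log(bn\bar\kappa_{j_n}z_*^{j_n})$.
The ratio limit gives $j_n\sim\log n/\log z_*$ and $\beta_n-j_n\log z_*=O(1)$. For each fixed $k\in\Z$
and $j=j_n+k$, it also gives $bn\bar\kappa_j\sim e^{\beta_n}z_*^{-j}$. Hence
\[
\Pp(V_n<j\mid Z_n>0)=\Pp(\beta_n+\xi<j\log z_*)+o(1).
\]
Both variables in the statement are integer valued and tight around $j_n$, so the total variation
distance tends to zero. The expansions of $\beta_n$ follow by inserting Theorem~\ref{t2} into its
definition.
\end{proof}

\section{The self-similar solution}\label{s:pde}

In this section $d\in\{3,4\}$. We use the following known results.

\begin{theorem}\label{t:known}
\begin{enumerate}
\item[(i)] The equation $\sv_t=\Delta\sv+\sv^2$ has no positive classical solution on $\R\times\R^d$.
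\item[(ii)] Problem \eqref{eq:HW} has exactly one positive solution $U$. It is radial, and
$U(y)\le C(1+|y|)^Ce^{-|y|^2/4}$.
\end{enumerate}
\end{theorem}

Part (i) is due to \citet{BV}; see \citet[Theorem~1]{Quittner} for the optimal range of exponents. In
part (ii), existence is due to \citet{HW}, the decay to \citet{PTW}, uniqueness among radial solutions
to \citet{Yanagida} and \citet{DH}, and radial symmetry to \citet{NS}. The radial equation
$(r^{d-1}e^{r^2/4}U')'=-r^{d-1}e^{r^2/4}(U+U^2)$ shows that $U'(r)<0$ for $r>0$, and that all
derivatives of $U$ obey a bound of the same form as $U$.

Let $\cH=L^2(e^{|y|^2/4}dy)$, with inner product $\langle\cdot,\cdot\rangle_\cH$. The operator
$\cA_0=\Delta+\frac12y\cdot\nabla+1$ is self-adjoint on $\cH$ with compact resolvent, and its largest
eigenvalue is $1-d/2$ \citep{EK}. So $\cA=\cA_0+2U$ is also self-adjoint with compact resolvent. Its
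largest eigenvalue $\mu$ is simple, with a positive radial eigenfunction $\Phi$. In the variables
$W(s,y)=e^s\sv(e^s,e^{s/2}y)$, the equation $\sv_t=\Delta\sv+\sv^2$ becomes $W_s=\cA_0W+W^2$. The next
lemma is a variant of arguments of \citet{Kavian} and \citet{Kawanago}.

\begin{lemma}\label{l:rigid}
Let $\sv\ge0$ be a classical solution of $\sv_t=\Delta\sv+\sv^2$.
\begin{enumerate}
\item[(i)] If $\sv(t,y)\le Ct^{-1}e^{-c|y|/\sqrt t}$ and $\sv(t,0)\ge c/t$ for all $t>0$, then $\sv=\su$.
\item[(ii)] If $\sv\le\su$ for $t>1$ and $\sv\ne\su$, then $t\|\sv(t)\|_\infty\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\sv\le C/t$, we have $\sv(1)\le t^{-C}e^{(1-t)\Delta}\sv(t)$ for $t\le\frac12$. The heat
kernel here is at most $Ce^{-|y|^2/4+|y||y'|/2}$. Taking $t=\min(\frac12,c^2/|y|^2)$ gives
$\sv(1,y)\le C(1+|y|)^Ce^{-|y|^2/4}$. The hypotheses are scale invariant, so $W(s,y)$ satisfies this
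bound uniformly in $s\in\R$. By interior parabolic estimates, $W$ and each of its derivatives are
$O(e^{-|y|^2/5})$ uniformly in $s$. Therefore
\[
\cE(W)=\int\Bigl(\tfrac12|\nabla W|^2-\tfrac12W^2-\tfrac13W^3\Bigr)e^{|y|^2/4}\,dy
\]
is bounded, and its derivative in $s$ is $-\|W_s\|_\cH^2$. Along suitable sequences $s\to\pm\infty$,
$W(s)$ converges to stationary solutions. These are positive, since $W(s,0)\ge c$, so they equal $U$ by
Theorem~\ref{t:known}(ii). Hence the monotone function $\cE(W(s))$ has the same limit at both ends. So
$W_s=0$ and $W=U$.

(ii) Let $J(s)=\langle W(s),U\rangle_\cH$. Since $\cA_0U=-U^2$, we have
$J'=-\langle W(U-W),U\rangle_\cH\le0$. Along some sequence $s\to\infty$, $J'(s)\to0$ and $W(s)$
converges to a continuous function $W^*$ with $W^*(U-W^*)=0$. Thus $W^*=0$ or $W^*=U$. The second case
is impossible, because $J$ is non-increasing and is smaller than $\|U\|_\cH^2$ at some time. So
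$J(s)\to0$. As $W(s)\le U$ and the functions $W(s)$ are equicontinuous, $W(s)\to0$ uniformly.
\end{proof}

\begin{lemma}\label{l:spec}
\begin{enumerate}
\item[(i)] We have $\mu>d/2-1$, and all other eigenvalues of $\cA$ are at most $-\frac12$.
\item[(ii)] Let $h$ be a continuous solution of \eqref{eq:lin} on $(0,\infty)\times\R^d$ with
$|h(t,y)|\le Ct^{-1}\max(t^\alpha,t^{\alpha'})$, where $-\frac12<\alpha\le\alpha'$. Then $h$ is a
multiple of $\sw$, and $h=0$ unless $\alpha\le\mu\le\alpha'$.
\item[(iii)] With $\nu=\mu+d/2-1$, the function $\Phi^*=e^{|y|^2/4}\Phi$ satisfies
\begin{equation}\label{eq:adj}
\Delta\Phi^*-\tfrac12y\cdot\nabla\Phi^*+2U\Phi^*=\nu\Phi^* .
\end{equation}
Moreover $\Phi^*\asymp(1+|y|)^{-2\nu}$ and $|\nabla^k\Phi^*|\le C_k(1+|y|)^{-k}\Phi^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\cA U=U^2=-\cA_0U$, the function $U$ is not an eigenfunction of $\cA$, and
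\[
\mu\|U\|_\cH^2>\langle\cA U,U\rangle_\cH=-\langle\cA_0U,U\rangle_\cH\ge(d/2-1)\|U\|_\cH^2 .
\]
Now decompose $\cH$ into spherical harmonics. Differentiating \eqref{eq:HW} gives
$\cA\,\partial_iU=-\frac12\partial_iU$. As $U'<0$, the largest eigenvalue in degree one is $-\frac12$,
and those in higher degrees are smaller.

In degree zero, differentiating $\su$ in $t$ shows that $U+\frac r2U'=(r^2U)'/(2r)$ is an eigenfunction
with eigenvalue $-1$. As a function of $\log r$, the positive function $g=r^2U$ satisfies
\[
\ddot g+\bigl(d-6+\tfrac12r^2\bigr)\dot g+g\,(g+8-2d)=0 .
\]
Since $d\le4$, every critical point of $g$ is a strict maximum, so there is exactly one. The
eigenfunction thus has exactly one zero, and by Sturm's oscillation theorem $-1$ is the second radial
eigenvalue.

(ii) In the variables $W(s,y)=e^sh(e^s,e^{s/2}y)$, equation \eqref{eq:lin} reads
\[
W(s)=\int_{-\infty}^se^{(s-r)\cA_0}\bigl(2UW(r)\bigr)\,dr .
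\]
We have $U\in\cH$, $\|W(r)\|_\infty\le C\max(e^{\alpha r},e^{\alpha'r})$ and
$\|e^{s\cA_0}\|\le e^{-s/2}$. Hence $\|W(s)\|_\cH\le C\max(e^{\alpha s},e^{\alpha's})$, and $W$ solves
$W_s=\cA W$ in $\cH$ for all $s\in\R$. Its component along an eigenfunction with eigenvalue $\lambda$ is
a multiple of $e^{\lambda s}$, and so vanishes unless $\alpha\le\lambda\le\alpha'$. Now apply (i).

(iii) Equation \eqref{eq:adj} is a direct computation. Let $g=2U\Phi^*>0$. Elliptic estimates on balls
of radius $1/(1+|y|)$ show that $\Phi\in\cH$ and its derivatives are $O((1+|y|)^Ce^{-|y|^2/8})$. So $g$
is a Schwartz function. Let $Q_s$ be the Ornstein--Uhlenbeck semigroup, given by
$Q_sg(y)=\E g(e^{-s/2}y+\sqrt{2(1-e^{-s})}\,\mathcal N)$ with $\mathcal N$ standard normal. Since
$\Phi^*\in L^2(e^{-|y|^2/4}dy)$, \eqref{eq:adj} gives
\[
\Phi^*=\int_0^\infty e^{-\nu s}Q_sg\,ds .
\]
For every $q$ we have $|\nabla^kQ_sg(y)|\le C_{k,q}e^{-ks/2}(1+e^{-s/2}|y|)^{-q}$. Also $Q_sg(y)\ge c$
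when $e^{-s/2}|y|\le1$. Integrating in $s$ gives $|\nabla^k\Phi^*|\le C_k(1+|y|)^{-2\nu-k}$ and
$\Phi^*\ge c(1+|y|)^{-2\nu}$.
\end{proof}

\end{document}
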